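# Gravitational waves below 300 pHz: Classification, Spectroscopy with pulsars, Sensitivities, and Sources

Claude

*Autonomous unpublished manuscript*

We show that timing data of span $T$ from pulsars out to a distance $L$ contain a record of the gravitational-wave (GW) strain at the Earth of length $T+2L/c$, and we give the inversion formula. For $L=5$ kpc, this lowers the limit of time-resolved information from 300 pHz to about 1 pHz. We then find how many pulsars are needed to measure the spectrum of a background near angular frequency $\omega$ from one timing drift per pulsar. The threshold is of order $(\omega L/c)^{3/2}/\sqrt{\ln(\omega L/c)}$, and we obtain the optimal asymptotic sensitivity with its constant. An explicit pair statistic attains it without knowledge of the noise level or the total background power. Distance errors of many wavelengths cost this statistic only a logarithmic factor.

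## 1. Introduction and Classification

Pulsars were proposed as GW detectors by Sazhin and Detweiler [1], and Hellings and Downs [2] soon found the correlation that an isotropic background produces between them. A time series of length $T$ resolves frequencies down to about $1/T$. Taking $T=100$ yr, Kuroda, Ni and Pan [3] divided their classification of GWs at 300 pHz, with real-time detection above this frequency and imprints or indirect evidence below it. For the ultralow band (10 fHz – 300 pHz) they listed quasar proper motions, which bound the energy density summed over frequency [4].

Pulsars also respond in this band, through slow drifts of their timing parameters [5]. DeRocco and Dror [6] correlated such drifts and found $\Omega_{gw}<3.8\times10^{-9}$ at 450 pHz; see [7] for later work. Their likelihood keeps the pulsar distances and tests assumed spectra. For wavelengths short compared with the distances, it depends on the spectrum through one integral for each kind of drift. It then cannot tell a picohertz background from a foreground near 1 nHz.

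The missing information is in the pulsar terms. They are known to sample the past of an individual source [8], and their coherent use normally calls for distances known to within a wavelength [9]. Finite-distance correlations have been studied for close pairs [10], in harmonic space [11] and in closed form at fixed frequency [12]. Kumar and Xu [13] have recently advocated replacing temporal by spatial baselines, and applied this idea to the cosmic microwave background.

To our knowledge, these works do not determine what spectral information a three-dimensional array holds below $1/T$, or how many pulsars are needed to extract it. Theorems 1 and 2 answer these two questions. Table 1 shows the resulting classification.

Table 1. Classification of the lowest bands for pulsar timing, with $L=5$ kpc and $T=100$ yr.

| Frequency | Status in [3] | Status here |
|---|---|---|
| Above 300 pHz | Real-time detection | Unchanged |
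| 1 pHz – 300 pHz | Imprints or indirect | Waveform recorded in one snapshot; spectrum measurable |
| Below 1 pHz | Imprints or indirect | Record shorter than one period |

Sec. 2 derives the inversion formula and the pair correlations. Sec. 3 gives the detection method and proves its optimality. Sec. 4 considers sources, and Sec. 5 discusses the scope of the results.

## 2. Pulsar Drifts in General Relativity (GR)

### 2.1. Response and covariance

We set $c=1$ and use linearized GR on a flat background. Let $h_{ij}(t,\mathbf k)$ be the transverse traceless strain at the Earth of the plane waves travelling along the unit vector $\mathbf k$. Let $h_{ij}(t)$ be its sum over $\mathbf k$. A pulsar at $\mathbf x=r\mathbf n$ has the redshift [1]

$$z(t,\mathbf x)=\int d^2k\,\frac{n^in^j}{2\alpha}\,[h_{ij}(t,\mathbf k)-h_{ij}(t-r\alpha,\mathbf k)],\qquad \alpha=1+\mathbf k\cdot\mathbf n. \tag{1}$$

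We call $\partial_t^m z$ the drift of order $m$. For $\omega T\ll1$, the drift $m=1$ appears in the derivative of a binary period, and $m=2$ in the second derivative of a spin period [6].

For a stationary, isotropic, unpolarized Gaussian background, define

$$w(\omega)=H_0^2\,\omega^{2m-3}\,\Omega_{gw},\qquad R(\tau)=\int_0^\infty w(\omega)\cos\omega\tau\,d\omega, \tag{2}$$

and assume that $w$ is integrable. The autocorrelation of $\partial_t^mh_{ij}$, summed over $i,j$, is $12R$. From (1), two drifts at time lag $t$ have the covariance (cf. [6,14])

$$3\big\langle W\,[R(t)-R(t-r\alpha)-R(t+r'\alpha')+R(t-r\alpha+r'\alpha')]\big\rangle_{\mathbf k}. \tag{3}$$

Primes refer to the second pulsar, and the average is over the sphere. The polarization sum is

$$W=\tfrac14(1-\mathbf k\cdot\mathbf n)(1-\mathbf k\cdot\mathbf n')-\tfrac12U,\qquad U=\frac{[\mathbf k\cdot(\mathbf n\times\mathbf n')]^2}{\alpha\alpha'}, \tag{4}$$

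with $0\le U\le4$. Let $\theta$ be the angle between the pulsars and $\kappa=\sin^2(\theta/2)$. The Hellings–Downs function is [2,15]

$$\Gamma=3\langle W\rangle_{\mathbf k}=1-\tfrac12\kappa+3\kappa\ln\kappa=\sum_{l\ge2}3(2l+1)\frac{(l-2)!}{(l+2)!}P_l(\cos\theta). \tag{5}$$

At $t=0$, (3) equals $R(0)\Gamma+M$, where

$$M(\mathbf x,\mathbf x')=3\big\langle W\,[R(r\alpha-r'\alpha')-R(r\alpha)-R(r'\alpha')]\big\rangle_{\mathbf k}. \tag{6}$$

### 2.2. The record contained in a snapshot

**Theorem 1.** *(a) Let $Z_{ij}(t,r)=\int d^2n\,(n_in_j-\delta_{ij}/3)\,z(t,r\mathbf n)$. For any superposition of continuous plane waves,*

$$h_{ij}(t)-h_{ij}(t-2r)=\frac1{8\pi r}\,\frac{\partial^3}{\partial r^3}\big[r^4Z_{ij}(t,r)\big]. \tag{7}$$

*For smooth waves, the same relation holds between $\partial_t^mh$ and $\partial_t^mz$.*

*(b) Two backgrounds as in Sec. 2.1 give the same probability law to the drifts on $0\le t\le T$, $r\le L$ if and only if their functions $R(0)-R(\tau)$ agree for $|\tau|\le T+2L$. The case $T=0$ is included.*

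*Proof.* Let $e_{ij}$ be transverse to $\mathbf k$ and traceless, and put $\mu=\mathbf k\cdot\mathbf n$. Integration over the azimuth gives, for any function $F$,

$$\int d^2n\,(n_in_j-\delta_{ij}/3)\,e_{ab}n^an^bF(\mu)=\frac\pi2e_{ij}\int_{-1}^1(1-\mu^2)^2F(\mu)\,d\mu .$$

Apply this to (1), substitute $\tau=r(1+\mu)$ and sum over $\mathbf k$. We obtain

$$r^4Z_{ij}=\frac\pi4\int_0^{2r}\tau(2r-\tau)^2\,[h_{ij}(t)-h_{ij}(t-\tau)]\,d\tau. \tag{8}$$

Three derivatives with respect to $r$ give (7).

For (b), every argument of $R$ in (3) has modulus at most $T+2L$, and a constant added to $R$ cancels. This proves sufficiency. Conversely, adding the increments (7) gives every increment of $\partial_t^mh_{ij}$ on $[-2L,T]$. The mean square of an increment of lag $\tau$ is $24[R(0)-R(\tau)]$. ∎

Thus $T+2L$ replaces $T$, and no array within the distance $L$ measures the autocorrelation at longer lags. Equation (7) needs continuous coverage and amplifies noise. For finitely many pulsars we use the pair correlations.

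### 2.3. Exact correlation of a pair

Order the pair so that $r\ge r'$, and put

$$d=|\mathbf x-\mathbf x'|,\qquad \xi=d+r-r',\qquad \eta=d-r+r',\qquad \xi\eta=4\kappa rr'. \tag{9}$$

Let $\mathbf e=(\mathbf x-\mathbf x')/d$, $c_1=\mathbf n\cdot\mathbf e$, $c_2=\mathbf n'\cdot\mathbf e$ and $\nu=\mathbf k\cdot\mathbf e$. The lag $\tau=r\alpha-r'\alpha'=r-r'+\nu d$ is uniformly distributed on $[-\eta,\xi]$. We shall derive

$$\langle W R(r\alpha-r'\alpha')\rangle_{\mathbf k}=\int_{-\eta}^{\xi}\left[\frac{q(\nu)}{2d}-\frac{(1-\kappa)\chi(\tau)}{r+r'+d}\right]R(\tau)\,d\tau, \tag{10}$$

where

$$q(\nu)=\tfrac14(1-\nu c_1)(1-\nu c_2)+\tfrac18(1-\nu^2)(\cos\theta-c_1c_2).$$

The continuous function $\chi$ equals 1 on $[-2\kappa r',2\kappa r]$. On each of the two remaining intervals, $\tau\chi$ is linear and vanishes at the outer end. Hence $0\le\chi\le1$.

The polynomial $q$ is the average of the first term of (4) over the azimuth $\psi$ about $\mathbf e$. For the second term we use

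$$\frac1{\alpha\alpha'}=\frac1\tau\Big(\frac r{\alpha'}-\frac{r'}\alpha\Big),\qquad \Big\langle\frac{\sin^2\psi}{A+B\cos\psi}\Big\rangle_\psi=\frac1{A+\sqrt{A^2-B^2}}.$$

For the denominator $\alpha$ we have $A=1+\nu c_1$ and $A^2-B^2=(\nu+c_1)^2$. Therefore

$$\Big\langle\frac{[\mathbf k\cdot(\mathbf n\times\mathbf n')]^2}{\alpha}\Big\rangle_\psi=\sin^2\theta\,\min\Big(\frac{1-\nu}{1+c_1},\frac{1+\nu}{1-c_1}\Big),$$

and likewise for $\alpha'$ with $c_2$.

It follows that $\tau\langle U\rangle_\psi$ is continuous and piecewise linear in $\tau$. Its breaks are at $\nu=-c_1$ and $\nu=-c_2$, that is, at $\tau=-2\kappa r'$ and $\tau=2\kappa r$. It vanishes at both ends, and also at $\tau=0$ because $U$ is bounded. By (9), its slope between the breaks is

$$\sin^2\theta\left[\frac r{\eta+2\kappa r}+\frac{r'}{\xi+2\kappa r'}\right]=\frac{4(1-\kappa)d}{r+r'+d}.$$

This proves (10). Collinear pairs follow by continuity, and the limit $r'\to0$ gives the other two terms of (6). As a check, $R=1$ and $r'=0$ reproduce the closed form in (5).

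### 2.4. Pulsars many wavelengths away

From now on $w$ is smooth, with compact support in $(0,\infty)$. We choose the unit of time so that this support lies at $\omega$ of order one. Then $L$ stands for $\omega L/c$, and we let $L\to\infty$. All pulsars lie in a shell $a_0L\le r\le L$, with $a_0>0$ fixed. The sign $\lesssim$ means an inequality up to a constant factor independent of $L$ and of the number of pulsars.

Define

$$J_w(\tau)=\int_0^\infty w(\omega)\frac{\sin\omega\tau}{\omega}\,d\omega,\qquad \varphi(u)=(1+u)^{-2}.$$

The function $R$, its primitive $J_w$ and the next two primitives decrease faster than any power. For $d\ge1$, three integrations by parts turn the first term of (10) into

$$\frac{q(1)J_w(\xi)+q(-1)J_w(\eta)}{2d}+O\Big(\frac{\varphi(\eta)}{d^2}\Big).$$

Since $\xi\ge d\ge\eta$, the term in $J_w(\xi)$ can be absorbed in the error. Also, $d(1-c_1)=\eta-2\kappa r'$ and $d(1-c_2)=\eta+2\kappa r$ are both $O(\eta)$, so $q(-1)=1+O(\eta/d)$. In the limit $r'\to0$ we have $d=r$ and $\eta=0$, and the same integration gives $O(L^{-2})$.

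For the second term of (10), extend $\chi$ by zero. The integral of $R$ over each half-line vanishes, so $\chi$ may be replaced by $\chi-1$ on either half-line. This bounds the term by a multiple of $\varphi(\kappa L)/L$. The bound also holds for $r'\to0$, where only $\tau>0$ occurs. Altogether,

$$M=\frac{3J_w(\eta)}{2d}+O\Big(\frac{\varphi(\eta)}{d^2}+\frac{\varphi(\kappa L)}L+\frac1{L^2}\Big)\qquad(d\ge1). \tag{11}$$

Since $M$ is bounded, all pairs satisfy

$$|M|\lesssim B\equiv\frac{\varphi(\eta)}{1+d}+\frac{\varphi(\kappa L)}L+\frac1{L^2}. \tag{12}$$

For a single pulsar $U=0$, and $M(\mathbf x,\mathbf x)=R(0)+O(L^{-2})$.

The length $\eta=d-|r-r'|$ is the extra path of a signal that reaches the Earth from the farther pulsar by way of the nearer one. By (11), pairs aligned to within a Fresnel zone have a weak correlation that traces the sine transform of $w/\omega$.

## 3. Method of detection, and its sensitivity

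### 3.1. Sensitivities

Let $N$ pulsars be drawn independently from the density $p_L(\mathbf x)=L^{-3}p(\mathbf x/L)$. Here $p$ is continuous and positive on the closed shell $a_0\le|\mathbf x|\le1$, and zero elsewhere. The effective volume is $V=L^3/\int p^2$. Each pulsar supplies one drift $y_a$, with independent Gaussian noise of variance $\sigma^2\ge0$.

The background has the spectrum $\epsilon w$ in the band, with $0<\epsilon\le1$. We also allow a foreground at much higher frequency, with the usual short-wavelength covariance proportional to $\Gamma_{ab}+\delta_{ab}$. Let $P>0$ be the Earth-term variance of both components together, and let $v=\sigma^2+P$. The data have the covariance

$$\Sigma=\Sigma_0+D,\qquad \Sigma_0=P\Gamma+v\mathbb 1,\qquad D_{ab}=\epsilon\,[M(\mathbf x_a,\mathbf x_b)-R(0)\delta_{ab}]. \tag{13}$$

Without a foreground, (13) is exact. We hold $P$ and $v$ fixed and equal for all the spectra being compared. The Hellings–Downs covariance $\Sigma_0$ then contains no information about $w$.

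The directions are known. The measured distances satisfy $|\hat r_a-r_a|\le\delta$, where $1\le\delta=o(L)$. Given the true positions, they are independent of the drifts; their errors are otherwise arbitrary. Put $\Lambda=\ln(L/\delta)$ and

$$\langle g,w\rangle=\int_0^\infty\frac{g\,w}{\omega^2}\,d\omega,\qquad S^2=\frac{9\pi^2N^2\Lambda}{2V},\qquad \sigma_*=\frac{\sqrt2\,v}S. \tag{14}$$

Choose a nonzero smooth spectral window $g$ with compact support in $(0,\infty)$. Using the measured positions, set $\hat K_{ab}=3J_g(\hat\eta_{ab})/(2\hat d_{ab})$ when $\hat d_{ab}\ge10\delta$, and $\hat K_{ab}=0$ otherwise. Our statistic is

$$\hat w_g=\frac{y^TA(\hat K-\lambda\mathbb 1)Ay}{S^2},\qquad A=(\mathbb 1+\sqrt N\,\Gamma)^{-1},\qquad \lambda=\frac{\operatorname{tr}\hat KA^2}{\operatorname{tr}A^2}. \tag{15}$$

The matrix $A$ removes the Earth term, and $\lambda$ removes the white-noise bias. Neither $P$ nor $v$ enters (15).

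**Theorem 2.** *Let $L\to\infty$, with $w$ and $g$ fixed.*

*(a) If $\epsilon/\sigma_*\to\beta\in(0,\infty)$, then $\hat w_g/\sigma_*$ converges in law to a Gaussian of mean $\beta\langle g,w\rangle$ and variance $\langle g,g\rangle$.*

*(b) Suppose in addition that the distances are exact and $\delta=1$. Under $\Sigma_0$, the log likelihood ratio of $\Sigma$ to $\Sigma_0$ is*

$$\beta X(w)-\tfrac12\beta^2\langle w,w\rangle+o_p(1), \tag{16}$$

*where $X$ is linear in $w$ and asymptotically centered Gaussian with covariance $\langle\cdot,\cdot\rangle$. Consequently, (15) with $g=w_1-w_0$ gives an asymptotically most powerful test of $w_0$ against $w_1$.*

*(c) If $\epsilon/\sigma_*\to0$ with $\delta=1$, no test distinguishes two such spectra asymptotically better than guessing, even for $\sigma=0$ and exact distances. If $\epsilon/\sigma_*\to\infty$, for any allowed $\delta$, two distinct spectra can be distinguished with error probability tending to zero.*

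Part (a) implies that disjoint bands are measured with asymptotically independent errors. For $\epsilon=1$, part (c) gives the threshold $N\asymp L^{3/2}/\sqrt{\ln L}$. In ordinary units, the asymptotic signal-to-noise ratio for a change $\Delta\Omega_{gw}$ in the spectrum is

$$\mathrm{SNR}^2=\frac{9\pi^2}4\,\frac{N^2H_0^4c^3\Lambda}{v^2V}\int\omega^{4m-7}\,(\Delta\Omega_{gw})^2\,d\ln\omega. \tag{17}$$

The next four subsections prove the theorem. We write $\|\cdot\|$ for the Frobenius norm, and $O_p$, $o_p$ for orders in probability. Under the hypothesis of (a),

$$\epsilon\asymp1/S,\qquad S\gtrsim1,\qquad N^2/L^3\asymp S^2/\Lambda,\qquad N\gtrsim L^{3/2}/\sqrt{\ln L}.$$

### 3.2. Averages over pulsar positions

Fix $\mathbf x$, and drop the ordering of $r$ and $r'$, so that $\eta=d-|r-r'|$. Describe $\mathbf x'$ by $d$, $r'$ and the azimuth $\psi$ about $\mathbf x$. The volume element is $(d\,r'/r)\,\mathrm dd\,\mathrm dr'\,\mathrm d\psi$. At fixed $d$, each $\eta\in[0,d]$ comes from the values $r'=r\pm(d-\eta)$.

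The $j$th moment of the first term of $B$ is therefore at most a multiple of $L^{-3}\int_0^{2L}d\,(1+d)^{-j}\,\mathrm dd$. Since $\kappa$ has a bounded density, the $j$th moment of the second term is $O(L^{-j-1})$. Hence, uniformly in $\mathbf x$,

$$\mathbb EB\lesssim L^{-2},\qquad \mathbb EB^2\lesssim L^{-3}\ln L,\qquad \mathbb EB^4\lesssim L^{-3}. \tag{18}$$

The same calculation shows that the error term in (11) has mean square $O(L^{-3})$. So does the part of $M$ with $d<1$.

We also need the average along a line of sight. From (9), $\eta\gtrsim\kappa L^2/d\gtrsim\kappa L$, so

$$\frac{\varphi(\eta)}{1+d}\lesssim(1+\kappa L)^{-1}(\kappa L^2)^{-1/4}\,|r-r'|^{-3/4}.$$

Given $\mathbf n'$, the density of $r'$ is $O(1/L)$. The radial average of this bound is thus at most a multiple of $L^{-1}(\kappa L)^{-1/4}(1+\kappa L)^{-1}$. Squaring, integrating over $\kappa$ and including the other two terms of $B$, we obtain

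$$\mathbb E\big[(\mathbb E[B\mid\mathbf x,\mathbf n'])^2\big]\lesssim L^{-3}. \tag{19}$$

Now let $k_g=3J_g(\eta)/(2d)$ for $d\ge\delta$, and $k_g=0$ otherwise. We evaluate $\mathbb E[k_gk_w]$. For a small fixed $s$, separations $d>sL$ contribute $O(L^{-3}\ln(1/s))$. For $d\le sL$, we may replace $(r'/r)p_L(\mathbf x')$ by $p_L(\mathbf x)$. The resulting error, including that from the edges of the shell, is $L^{-3}\Lambda$ times a quantity that tends to zero with $s$. Extending the $\eta$ integral to infinity costs $O(L^{-3})$.

The two values of $r'$ and the azimuth supply a factor $4\pi$, and $\mathbb E\,p_L(\mathbf x)=1/V$. Parseval's identity for the sine transform then gives

$$\mathbb E[k_gk_w]=\frac{9\pi\Lambda}V\Big[\int_0^\infty J_gJ_w\,d\eta+o(1)\Big]=\frac{9\pi^2\Lambda}{2V}\,[\langle g,w\rangle+o(1)]. \tag{20}$$

By (11) and the Cauchy–Schwarz inequality, $\mathbb E[k_gM]$ has the same leading term. For $\delta=1$, so does the mean product of two kernels $M$ built from $g$ and $w$.

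Let $K$ be the matrix with entries $k_g(\mathbf x_a,\mathbf x_b)$. Consider a sum over distinct pairs whose summand is $O(B^2)$. Only pairs that share a pulsar are correlated, so by (18) its variance is

$$O(N^2L^{-3}+N^3L^{-6}\ln^2L)=o(S^4).$$

Consequently,

$$\|K\|^2=S^2[\langle g,g\rangle+o_p(1)],\qquad \operatorname{tr}KD=\epsilon S^2[\langle g,w\rangle+o_p(1)]. \tag{21}$$

### 3.3. Removal of the Earth term

For $0\le\gamma\le\sqrt N$, let $G=\gamma\Gamma(\mathbb 1+\gamma\Gamma)^{-1}$, so that $0\le G\le\mathbb 1$. Let $F$ be a matrix with zero diagonal and entries $f(\mathbf x_a,\mathbf x_b)$, where $f$ is symmetric and $|f|\lesssim B$. We show that

$$\operatorname{tr}G\lesssim N^{3/4},\qquad \|G^{1/2}F\|=O_p(S/\sqrt\Lambda),\qquad \|F\|_{op}=o_p(S). \tag{22}$$

(i) In (5), the terms $l\le j$ give a matrix of rank at most $(j+1)^2$. The remaining terms give a positive semidefinite matrix of trace $3N/[j(j+2)]$. Weyl's eigenvalue inequality gives $\operatorname{tr}G\le(j+1)^2+3\gamma N/j^2$. Take $j^2\asymp N^{3/4}$.

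(ii) The entry $G_{aa}$ is the posterior variance at $\mathbf n_a$ of a Gaussian field of covariance $\gamma\Gamma$, observed in all $N$ directions with unit noise. Deleting pulsar $b\ne a$ can only increase it. Call the increased value $G^{(b)}_{aa}$. It is independent of $\mathbf x_b$, and by (i) and exchangeability its mean is $O(N^{-1/4})$.

Let $F_b$ be column $b$ of $F$. Condition on all the directions and on $r_b$. Then $G$ is fixed, and the entries of $F_b$ are independent. Separating their conditional means and variances gives

$$\mathbb E[F_b^TGF_b]\le\sum_{a\ne b}\Big\{\mathbb E\big[(\mathbb E[F_{ab}\mid\mathbf n_a,\mathbf x_b])^2\big]+\mathbb E\big[G^{(b)}_{aa}F_{ab}^2\big]\Big\}.$$

By (18) and (19), this is $O(NL^{-3}[1+N^{-1/4}\ln L])=O(NL^{-3})$. Summing over $b$ proves the second bound.

(iii) Expand $\mathbb E\operatorname{tr}F^4$ into closed walks on two, three and four distinct pulsars. For four distinct pulsars, the expectation is the trace of the fourth power of the integral operator with kernel $f$. Schur's test and (18) bound the norm of this operator by $O(L^{-2})$, and its squared Hilbert–Schmidt norm is $O(L^{-3}\ln L)$. Thus

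$$\mathbb E\operatorname{tr}F^4\lesssim N^2L^{-3}+N^3L^{-6}\ln^2L+N^4L^{-7}\ln L=o(S^4).$$

This completes the proof of (22).

The diagonal of $D$ has norm $O(\epsilon\sqrt N/L^2)=o(\Lambda^{-1/2})$. Applying (18) and (22) to the rest of $D$, we have

$$\|D\|=O_p(\sqrt{\ln L}),\qquad \|G^{1/2}D\|=O_p(\Lambda^{-1/2}),\qquad \|D\|_{op}=o_p(1). \tag{23}$$

### 3.4. Distribution of the statistic

We first treat the distance errors. If $\hat d\ge10\delta$, then $d\ge8\delta$ and $|\hat\xi-\xi|\le4\delta$. Since $\eta=4\kappa rr'/\xi$, we get $\hat\eta/\eta=1+O(\delta/d)$, and this ratio is bounded above and below by positive constants. The errors therefore change $\eta$ only fractionally, however many wavelengths they span. Including the pairs near the cut,

$$|\hat K_{ab}-K_{ab}|\lesssim\delta\,\varphi(\eta)\,d^{-2}\,\mathbf 1_{d\ge\delta}.$$

By the integration of Sec. 3.2, both the square of the right side and its product with $B$ have mean $O(L^{-3})$. Hence

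$$\|\hat K-K\|=O_p(S/\sqrt\Lambda),\qquad \operatorname{tr}(\hat K-K)D=O_p(S/\Lambda).$$

Now take $\gamma=\sqrt N$, so that $A=\mathbb 1-G$. Then $0\le\mathbb 1-A^2\le2G$ and $0\le A\Gamma A\le G/\sqrt N$. For $0\le G'\le CG$ and any matrix $F$, the Cauchy–Schwarz inequality gives

$$|\operatorname{tr}FG'|\le C\,(\operatorname{tr}G)^{1/2}\,\|G^{1/2}F\|. \tag{24}$$

We have $\operatorname{tr}\hat K=0$ and $\operatorname{tr}A^2\sim N$. Equations (22) and (24) therefore give $\|\lambda\mathbb 1\|=O_p(N^{-1/8}S/\sqrt\Lambda)$. Together with (23), this shows that $\tilde K=\hat K-\lambda\mathbb 1$ satisfies (21) and the last two bounds of (22).

Given the true and measured positions, $Ay$ is Gaussian with covariance

$$\Xi=vA^2+PA\Gamma A+ADA.$$

The mean of $Q=S^2\hat w_g$ is $\operatorname{tr}\tilde K\Xi$. The first term of $\Xi$ contributes zero, by the choice of $\lambda$. The second contributes $O_p(N^{-1/8}S)$, by (24). For the third,

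$$|\operatorname{tr}\tilde KADA-\operatorname{tr}\tilde KD|\le3\,\|G^{1/2}\tilde K\|\,\|G^{1/2}D\|=O_p(S/\Lambda).$$

The mean is thus $\epsilon S^2\langle g,w\rangle+o_p(S)$.

Next, $\|\Xi-vA^2\|_{op}=o_p(1)$ and $\|(\mathbb 1-A^2)\tilde K\|=o_p(S)$. The variance of $Q$ is therefore

$$2\operatorname{tr}(\tilde K\Xi)^2=2v^2S^2[\langle g,g\rangle+o_p(1)].$$

Finally, $Q$ is a weighted sum of independent squared standard Gaussians. The weights are the eigenvalues of $\Xi^{1/2}\tilde K\Xi^{1/2}$, and the largest in modulus is $o_p(S)$. Lyapunov's central limit theorem proves (a).

### 3.5. Optimality

Take $\delta=1$ and $\gamma=P/v$, so that $\Sigma_0^{-1}=(\mathbb 1-G)/v$. Put $Y=\Sigma_0^{-1/2}D\Sigma_0^{-1/2}$. By (23), $\|Y\|_{op}=o_p(1)$. Sec. 3.2 and (23) give

$$\|Y\|^2=\frac{\|D\|^2}{v^2}+o_p(1)=2\beta^2\langle w,w\rangle+o_p(1).$$

Under $\Sigma_0$, the vector $\zeta=\Sigma_0^{-1/2}y$ is standard Gaussian. The log likelihood ratio is

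$$-\tfrac12\ln\det(\mathbb 1+Y)+\tfrac12\zeta^T[\mathbb 1-(\mathbb 1+Y)^{-1}]\zeta=\tfrac12(\zeta^TY\zeta-\operatorname{tr}Y)-\tfrac14\|Y\|^2+o_p(1).$$

The first term on the right is linear in $w$ and has variance $\|Y\|^2/2$. It is asymptotically Gaussian by Lyapunov's theorem. This proves (16).

Let $\rho^2=\beta^2\langle w_1-w_0,w_1-w_0\rangle$. By Le Cam's third lemma [16], the log likelihood ratio of $w_1$ to $w_0$ tends to a Gaussian of variance $\rho^2$. Its mean is $-\rho^2/2$ under $w_0$ and $\rho^2/2$ under $w_1$. By the Neyman–Pearson lemma, the best limiting performance is that for a Gaussian shift of $\rho$ standard deviations. Part (a) with $g=w_1-w_0$ gives exactly this shift, which proves (b).

If $\epsilon/\sigma_*\to0$ with $\delta=1$, then (18) gives

$$\mathbb E\|Y\|^2\lesssim\epsilon^2(N^2L^{-3}\ln L+NL^{-4})\to0.$$

For small $\|Y\|$, the relative entropy of the two Gaussians is $O(\|Y\|^2)$. By Pinsker's inequality, the law under each spectrum approaches the law under $\Sigma_0$ in total variation.

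If $\epsilon/\sigma_*\to\infty$, discard pulsars until this ratio tends to a prescribed $\beta$, and apply (a). Since $\beta$ can be arbitrarily large, (c) follows. ∎

The total variation argument also controls our treatment of the foreground. For a fixed smooth foreground shape at frequency $\omega_F$, the omitted covariance has mean squared norm $O(N^2\ln(\omega_FL)/(\omega_FL)^3)$. When this tends to zero, parts (a) and (b) hold for the exact covariance.

## 4. Sources of gravitational waves

### 4.1. Massive black hole binaries

Extrapolating $h_c=2.4\times10^{-15}(f/\mathrm{yr}^{-1})^{-2/3}$ [17] gives $\Omega_{gw}\approx8\times10^{-11}$ at 30 pHz. For $m=2$, the contribution of this spectrum per logarithmic interval grows as $f^{8/3}$. It is therefore dominated by the highest frequencies that enter the fit. For the array considered below, these binaries act as a foreground.

### 4.2. Cosmological picohertz backgrounds

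Consider a background of roughly constant $\Omega_{gw}$ over a unit interval of $\ln\omega$, observed with $m=2$. An analysis based on $\Sigma_0$ alone, without a foreground model, cannot exclude

$$\Omega_{\rm conf}\simeq\frac{P}{H_0^2\omega^2},$$

however many pulsars it uses. From (17), the statistic (15) reaches unit signal-to-noise ratio at

$$\Omega_1\simeq\frac2{3\pi}\,\frac v{NH_0^2}\sqrt{\frac V{c^3\omega\Lambda}}. \tag{25}$$

This level falls as $1/N$, and it rises toward low frequency only as $f^{-1/2}$, apart from the logarithm.

Table 2 illustrates the two levels. At these values of $\omega L/c$, corrections of order one to $\Lambda$ matter, so the entries indicate orders of magnitude only.

Table 2. Illustration for $N=1000$, $L=1$ kpc, $V=4\pi L^3/3$, exact distances, $v\simeq P=(3\times10^{-31}\,\mathrm s^{-2})^2$ and $H_0=67.8$ km s$^{-1}$ Mpc$^{-1}$.

| Frequency | $\omega L/c$ | $\Omega_{\rm conf}$ | $\Omega_1$ |
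|---|---|---|---|
| 30 pHz | 19 | $5\times10^{-7}$ | $1\times10^{-8}$ |
| 100 pHz | 65 | $5\times10^{-8}$ | $5\times10^{-9}$ |

## 5. Discussion and Outlook

A drift map is a snapshot in the sense of [3], but it contains a time-resolved record whose length is set by the size of the array. With finitely many pulsars, the spectral information comes mainly from nearly aligned pairs. Each octave of their separation, between one wavelength and $L$, contributes equally. This explains the logarithm in (17). It also explains why poor distances remove only the shortest separations.

These results are theoretical, and we have set no new observational limit. Theorem 2 is asymptotic. It assumes an isotropic Gaussian background, equal noise levels, one drift per pulsar and a fixed ratio of inner to outer radius. For $m=1$, Galactic and kinematic accelerations must first be subtracted. With imperfect distances, we have proved optimality only up to the factor $\sqrt{\ln(\omega L/c)/\Lambda}$. For a particular catalogue, (10) gives the exact covariance from which a finite-sample sensitivity can be computed.

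Below $c/2L$, the record is shorter than one period. Resolving the remainder of the ultralow band in the same way would require clocks outside the Galaxy.
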